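\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Ground states and the exact symmetry-breaking boundary in rotating
double-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the ground states (GSs) of the cubic nonlinear Schr\"{o}dinger
equation on a rotating ring with a double-well potential, for arbitrary power,
depth of the wells, and rotation speed. For the self-focusing nonlinearity and
any mirror-symmetric double well, an exact identity expresses the energy above
the GS as a sum of nonnegative terms. It follows that the GS is unique up to its
phase and the mirror reflection, and that every stationary mode whose intensity
on one half of the ring exceeds its mirror image is a GS. For the potential
$2A\cos^2\theta$, we prove that the GS undergoes a single, supercritical
symmetry-breaking transition. The critical power decreases strictly with the
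depth and the rotation speed. It vanishes at the edge of the rotational
Brillouin zone, with a slope which is found for every $A$. With the
self-defocusing nonlinearity, the GS is always symmetric.
\end{abstract}

\maketitle

\section{Introduction}

Spontaneous symmetry breaking (SSB) of a ground state (GS) is a basic effect of
self-attraction in nonlinear wave equations \cite{Davies,AFGST}. Its simplest
setting is a double-well potential (DWP), which has been realized in optics
\cite{photo} and in Bose-Einstein condensates \cite{Albiez}.

For the nonlinear Schr\"{o}dinger (NLS) equation without rotation, the SSB is
well understood for two delta-functional wells \cite{JW}, and for distant or
deep wells, where two modes dominate \cite{KKSW,Sacchetti}. Beyond these limits,
Kirr, Kevrekidis and Pelinovsky \cite{KKP} proved that the symmetric branch on
the line must bifurcate. Their theorem leaves the type of the bifurcation to
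coefficients which are to be computed, and the absence of further bifurcations
was checked numerically. Global continuation of the branches is studied in
Ref.~\cite{KN}.

Rotation of a ring is equivalent to a magnetic flux through it, and makes the
modes complex. For the ring \emph{without} a potential, the SSB threshold
$P=(\pi/2)(1-4\omega^2)$, where $P$ is the power and $\omega$ the rotation
speed, was found by Kanamoto, Saito and Ueda \cite{KSU}. Its sharpness follows
from the interpolation inequality of Dolbeault, Esteban, Laptev and Loss
\cite{DELL}; see Ref.~\cite{CGL} for a recent fixed-power treatment. These proofs
use the fact that the symmetric state is a constant. Rotating rings which carry
a lattice have been explored mainly by numerical methods \cite{Mateo,Tekverk}.

The rotating DWP was studied by Li, Pang and Malomed \cite{LPM}. For the
self-focusing (SF) nonlinearity, they numerically found two species of
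asymmetric GSs, called FHA and 2HA. They attributed the former to a subcritical
bifurcation of an excited symmetric mode (FHS), and the latter to a supercritical
bifurcation of another symmetric mode (2HS). A two-mode approximation gave the
boundary $P=2\pi(1/2-\omega)$ for shallow wells and $\omega$ close to $1/2$. For
the self-defocusing (SDF) nonlinearity, their computations gave a symmetric GS.

Here we solve the GS problem for this model with no small parameter. The main
tool is an exact energy identity, valid at any rotation speed. It shows that the
asymmetric GSs form one family, which has no turning points or secondary
bifurcations, so that no subcritical transition leads to them. The model is
formulated in Sec.~II. Section III treats the SF case: it contains the uniqueness
theorem for a general DWP, and the phase diagram for the potential of
Ref.~\cite{LPM}. The simpler SDF case is settled in Sec.~IV, and Sec.~V is the
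conclusion.

\section{The model and its two-component form}

In the co-rotating frame, stationary modes are nonzero $2\pi$-periodic solutions
of
\begin{equation}
\mu\phi=-\tfrac12\phi''+i\omega\phi'+V(\theta)\phi-\sigma|\phi|^2\phi ,
\end{equation}
with $\sigma=+1$ (SF) or $\sigma=-1$ (SDF). Boosts and complex conjugation reduce
the rotation speed to the zone $0\le\omega\le1/2$ \cite{LPM}. In terms of
$u=e^{-i\omega\theta}\phi$ and $\lambda=\mu+\omega^2/2$,
\begin{equation}
u''=2\left(V-\lambda-\sigma|u|^2\right)u,\qquad
u(\theta+2\pi)=e^{-2\pi i\omega}u(\theta).  \label{u}
\end{equation}
The power and the energy are
\begin{equation}
P=\int_{-\pi}^{\pi}|u|^2d\theta,\qquad
E=\int_{-\pi}^{\pi}\left(\tfrac12|u'|^2+V|u|^2-\tfrac{\sigma}{2}|u|^4\right)d\theta ,
\end{equation}
and $E$ exceeds the Hamiltonian of Ref.~\cite{LPM} by $\omega^2P/2$. A GS is a
minimizer of $E$ at fixed $P$ among all complex $H^1$ fields obeying the boundary
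condition in Eq.~(\ref{u}). By the Gagliardo-Nirenberg inequality and the
compactness of the ring, GSs exist and solve Eq.~(\ref{u}). For the same reasons,
any sequence of GSs with converging parameters has a subsequence converging to
a GS.

By a DWP we mean a smooth $2\pi$-periodic function such that, for some
$\theta_0\in(0,\pi)$,
\begin{equation}
V(-\theta)=V(\theta),\qquad V'<0\ \text{on }(0,\theta_0),\qquad
V'>0\ \text{on }(\theta_0,\pi).  \label{DWP}
\end{equation}
The two barriers may differ. The potential of Ref.~\cite{LPM} is
$V=2A\cos^2\theta$ with $A>0$.

The mirror image of a mode is $\tilde u(\theta)=u^*(-\theta)$. We call the mode
\emph{symmetric} if $\tilde u=e^{i\gamma}u$ with a constant $\gamma$, and
\emph{one-sided} if $|u(\theta)|\ne|u(-\theta)|$ for all $0<\theta<\pi$.

We fold the ring onto the interval $[0,\pi]$, setting
$\Psi=(u(\theta),u(-\theta))^T/\sqrt2$. Admissible fields then form the space
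$\mathcal D$ of two-component $H^1$ functions which, at $\theta=0$ and
$\theta=\pi$, are multiples of
\begin{equation}
e_0=(1,1)^T/\sqrt2,\qquad e_\pi=(e^{-i\pi\omega},e^{i\pi\omega})^T/\sqrt2 ,
\end{equation}
respectively. A stationary mode obeys the \emph{natural conditions}
$\Psi\parallel e_j$, $\Psi'\perp e_j$ at both ends, $j=0,\pi$. The mirror
operation becomes $\tilde\Psi=(\Psi_2^*,\Psi_1^*)^T$, and it preserves these
conditions. Define
\begin{equation}
R=|\Psi_1|^2+|\Psi_2|^2,\qquad Y=|\Psi_1|^2-|\Psi_2|^2,\qquad C=2\Psi_1\Psi_2^* ,
\end{equation}
so that $R^2=Y^2+|C|^2$. The mirror operation keeps $R$ and $C$ and reverses the
sign of $Y$. For $\sigma=+1$,
\begin{equation}
P=2\int_0^\pi R\,d\theta,\qquad
E=\int_0^\pi\left(|\Psi'|^2+2VR-2R^2+|C|^2\right)d\theta ,  \label{E}
\end{equation}
and Eq.~(\ref{u}) can be written as
\begin{equation}
\Psi''=U\Psi,\qquad U=\begin{pmatrix}q&2C\\2C^*&q\end{pmatrix},\qquad
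q=2(V-\lambda)-4R.  \label{U}
\end{equation}
The point of this form is that $\Psi$ and $\tilde\Psi$ solve the \emph{same}
linear system.

Fix a stationary mode $\Psi$, and let $\Phi\in\mathcal D$ be any field of equal
power. Let $\Delta R$ and $\Delta C$ denote the values of $R$ and $C$ for $\Phi$
minus those for $\Psi$. The nonlinear terms in Eq.~(\ref{E}) are quadratic in $R$
and $C$, so their expansion is exact:
\begin{equation}
E[\Phi]-E[\Psi]=\mathcal Q[\Phi]+\int_0^\pi\left[|\Delta C|^2-2(\Delta R)^2\right]d\theta,
\qquad
\mathcal Q[\Phi]=\int_0^\pi\left(|\Phi'|^2+\Phi^\dagger U\Phi\right)d\theta .
\label{exp}
\end{equation}
Here $U$ is built from $\Psi$, and we used $\mathcal Q[\Psi]=0$.

\section{Results for the self-focusing nonlinearity ($\sigma=+1$)}

\subsection{Symmetric and asymmetric ground states}

\noindent\textbf{Theorem 1.} \emph{Let $V$ be any DWP (\ref{DWP}), $P>0$, and
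$0\le\omega\le1/2$.}

\emph{(a) The GS is unique up to a constant phase and the mirror operation. It is
either symmetric or one-sided.}

\emph{(b) Every one-sided stationary mode is a GS.}

\emph{(c) A stationary mode is a GS if and only if its form $\mathcal Q$ is
nonnegative on $\mathcal D$.}

\medskip
In Steps 1--3 we assume that $\mathcal Q\ge0$, and show that $\Psi$ and
$\tilde\Psi$ are then the only GSs, up to phases. Steps 4 and 5 verify the
assumption for one-sided modes and for GSs.

\emph{Step 1: the Riccati matrix.} For each end $j=0,\pi$, let $e_j^\perp$ be a
unit vector orthogonal to $e_j$. Let $X_j$ be the $2\times2$ solution of
$X''=UX$ with $X=(e_j,0)$ and $X'=(0,e_j^\perp)$ at that end. Its columns span
the solutions which obey the natural conditions there.

The matrix $X_j$ is invertible on $(0,\pi)$. Indeed, suppose that
$X_j(\theta_1)v=0$. The function equal to $X_jv$ between the end and $\theta_1$,
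and to zero elsewhere, belongs to $\mathcal D$ and has $\mathcal Q=0$. It
minimizes $\mathcal Q$, hence it solves the linear system on all of $(0,\pi)$,
which forces $v=0$.

Put $G_j=X_j'X_j^{-1}$. This matrix is Hermitian, because
$X_j^\dagger X_j'-X_j'^\dagger X_j$ is constant and vanishes at the end. Its two
diagonal entries are equal, because the solution space is invariant under the
mirror operation. We use $G=G_0$ on $(0,\theta_0)$ and $G=G_\pi$ on
$(\theta_0,\pi)$. On both intervals $\Psi'=G\Psi$, $\tilde\Psi'=G\tilde\Psi$, and
$G'+G^2=U$. In components,
\begin{equation}
G=\begin{pmatrix}h&b\\b^*&h\end{pmatrix},\qquad h'=q-h^2-|b|^2,\qquad
b'=2C-2hb,\qquad R'=2hR+2\,\mathrm{Re}(b^*C).  \label{Ric}
\end{equation}
At a small distance $t$ from an end, the initial data give
\begin{equation}
G=\pm t^{-1}e_j^\perp(e_j^\perp)^\dagger+O(t),\qquad \det G=O(1).  \label{end}
\end{equation}

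For $\Phi\in\mathcal D$, the component $(e_j^\perp)^\dagger\Phi$ is an $H^1$
function vanishing at the end, so it is $o(t^{1/2})$. Thus
$\Phi^\dagger G\Phi\to0$ at both ends, and integration by parts gives the
classical Legendre-Jacobi formula \cite{GF},
\begin{equation}
\mathcal Q[\Phi]=\int_0^\pi|\Phi'-G\Phi|^2d\theta
+\Phi^\dagger(\theta_0)\Gamma\Phi(\theta_0),\qquad
\Gamma=G_0(\theta_0)-G_\pi(\theta_0).  \label{Jac}
\end{equation}
One can solve $\Phi'=G\Phi$ in $\mathcal D$ with any prescribed $\Phi(\theta_0)$,
hence $\mathcal Q\ge0$ implies $\Gamma\ge0$.

\emph{Step 2: a positive weight.} Define
\begin{equation}
W=-2h'-4R-4|b|^2=2\left(h^2-|b|^2\right)-4(V-\lambda)+4R .  \label{W}
\end{equation}
The second expression follows from Eq.~(\ref{Ric}), and it shows that $W$ is
bounded, by Eq.~(\ref{end}). Differentiate it, using
$(|b|^2)'=4\,\mathrm{Re}(b^*C)-4h|b|^2$ and the formula for $R'$. The terms
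containing $C$ cancel:
\begin{equation}
W'=4hh'+8h|b|^2+8hR-4V'=-2hW-4V' .
\end{equation}
The function $Z=|\det X_j|$ obeys $Z'=2hZ$ and vanishes at the respective end.
Therefore
\begin{equation}
ZW=-4\int_0^\theta V'Z\,d\theta\quad(\theta<\theta_0),\qquad
ZW=4\int_\theta^\pi V'Z\,d\theta\quad(\theta>\theta_0).
\end{equation}
By Eq.~(\ref{DWP}), $W>0$ on both intervals. This is the only place in the proof
where the shape of the wells matters.

\emph{Step 3: the energy identity.} We absorb the negative term of
Eq.~(\ref{exp}) by completing a square, in the spirit of the Bogomolny
decomposition \cite{Bog,JP}. Let
\begin{equation}
F(\theta)=\int_0^\theta\Delta R\,d\theta .
\end{equation}
The powers are equal, so $F=O(t)$ at both ends. We have
\begin{equation*}
2\,\mathrm{Re}\,\Phi^\dagger(\Phi'-G\Phi)
=(\Delta R)'-2h\,\Delta R-2\,\mathrm{Re}(b^*\Delta C),
\end{equation*}
by the last relation in Eq.~(\ref{Ric}). Consequently,
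\begin{equation*}
|\Phi'-G\Phi+2F\Phi|^2=|\Phi'-G\Phi|^2+2FF''-4hFF'
-4F\,\mathrm{Re}(b^*\Delta C)+4F^2(R+F').
\end{equation*}
Now integrate over $(0,\pi)$, using
\begin{equation*}
\int FF''=-\int(\Delta R)^2,\qquad \int F^2F'=0,\qquad
-4\int hFF'=2\int h'F^2-F^2(\theta_0)\,\mathrm{tr}\,\Gamma .
\end{equation*}
Together with Eqs.~(\ref{exp}), (\ref{Jac}) and (\ref{W}), this gives the exact
identity
\begin{equation}
\begin{split}
E[\Phi]-E[\Psi]={}&\int_0^\pi\left(|\Phi'-G\Phi+2F\Phi|^2+|\Delta C+2bF|^2+WF^2\right)d\theta\\
&+\Phi^\dagger(\theta_0)\Gamma\Phi(\theta_0)+F^2(\theta_0)\,\mathrm{tr}\,\Gamma .
\end{split}
\label{main}
\end{equation}
All terms are nonnegative, and $\Phi$ was not assumed to be close to $\Psi$.
Hence $\Psi$ is a GS.

If $\Phi$ is a GS too, then $W>0$ forces $F\equiv0$, and then $\Delta C=0$ and
$\Phi'=G\Phi$. A two-component vector is determined by $R$ and $C$ up to a phase
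and the mirror operation. Thus $\Phi$ coincides at $\theta_0$ with
$e^{i\gamma}\Psi$ or $e^{i\gamma}\tilde\Psi$. These functions solve the same
first-order system as $\Phi$, so the coincidence holds everywhere.

\emph{Step 4: one-sided modes.} For such a mode,
$\det(\Psi,\tilde\Psi)=Y\ne0$ on $(0,\pi)$. The two columns obey the natural
conditions at both ends, hence $X_0$ and $X_\pi$ differ from $(\Psi,\tilde\Psi)$
by constant invertible right factors. Therefore $G_0=G_\pi$ exists on $(0,\pi)$,
and Eq.~(\ref{Jac}) holds with $\Gamma=0$. This shows that $\mathcal Q\ge0$, and
proves (b).

\emph{Step 5: arbitrary GSs.} We combine a reflection with unique continuation,
as in Ref.~\cite{Lopes}. Let $\Psi$ be a GS which is not one-sided, so that
$Y(\theta_1)=0$ at an interior point. Then
$\Psi(\theta_1)=e^{i\gamma}\tilde\Psi(\theta_1)$ for some $\gamma$. Replacing
$\Psi$ by $e^{i\gamma}\tilde\Psi$ on $(\theta_1,\pi)$ gives an element of
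$\mathcal D$ with the same $P$ and $E$, see Eq.~(\ref{E}). It is a GS, so it
solves the stationary equation, and it agrees with $\Psi$ on $(0,\theta_1)$. By
uniqueness for the initial-value problem, $\Psi=e^{i\gamma}\tilde\Psi$
everywhere, i.e., the GS is symmetric.

Choose its phase so that $\tilde\Psi=\Psi$, and take $\chi\in\mathcal D$ with
$\tilde\chi=\chi$. For $\Phi=\Psi+i\varepsilon\chi$, normalized to the power $P$,
the terms linear in $\varepsilon$ cancel in both $R$ and $C$. Equation
(\ref{exp}) gives
$0\le E[\Phi]-E[\Psi]=\varepsilon^2\mathcal Q[\chi]+O(\varepsilon^4)$, so
$\mathcal Q[\chi]\ge0$. Every element of $\mathcal D$ is $\chi_1+i\chi_2$ with
mirror-invariant $\chi_{1,2}$, and
$\mathcal Q[\chi_1+i\chi_2]=\mathcal Q[\chi_1]+\mathcal Q[\chi_2]$. Hence
$\mathcal Q\ge0$ for every GS, which completes the proof of (a) and (c).
\hfill$\square$

\medskip
By uniqueness and compactness, the GS depends continuously on the parameters, up
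to its phase and the mirror operation. Thus it has no first-order transitions.
Each GS is orbitally stable by the standard argument of Ref.~\cite{CL}, since
there are at most two phase orbits of minimizers.

Further, $Y$ has simple zeros at both ends for a one-sided mode, because it is
proportional to $\det X_j$. Any stationary mode sufficiently close to an
asymmetric GS is therefore one-sided, hence it is itself the GS for its own
parameters. This excludes turning points and secondary bifurcations in the family
of asymmetric GSs.

\subsection{The phase diagram}

We now take $V=2A\cos^2\theta$. Let $w$ be the Bloch wave in the lowest band of
$-\frac12d^2/d\theta^2+V$ with $w(\theta+\pi)=iw(\theta)$, chosen to be real at
$\theta=\pi/2$. It is a Mathieu function of order $1/2$. Its current
$J_w=\mathrm{Im}(w^*w')$ is a positive constant.

\medskip
\noindent\textbf{Theorem 2.} \emph{For $A>0$ and $0\le\omega\le1/2$ there is a
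critical power $P_c(A,\omega)$ with the following properties.}

\emph{(a) Up to a phase, there is one GS, which is symmetric, for $P\le P_c$, and
there are exactly two GSs, which are one-sided, for $P>P_c$.}

\emph{(b) For $\omega<1/2$, the two GSs merge continuously into the symmetric one
as $P\downarrow P_c$. The threshold is the first point at which $\Lambda=1$ on
the symmetric branch issuing from the linear GS, with $\Lambda$ defined by
Eq.~(\ref{Lam}) below. It decreases strictly with both $A$ and $\omega$, and}
\begin{equation}
0<P_c<\frac{\pi}{2}\left(1-4\omega^2\right).  \label{bound}
\end{equation}

\emph{(c) For $\omega<1/2$, the GS $\phi$ has no nodes and zero winding number.
At $\omega=1/2$, one has $P_c=0$, and the GS has exactly one node, at the bottom
of the less populated well.}

\emph{(d) As $\omega\uparrow1/2$,}
\begin{equation}
\frac{P_c}{2\pi(1/2-\omega)}\to c(A)
=\frac{J_w\int_{-\pi}^{\pi}|w|^2d\theta}{\int_{-\pi}^{\pi}[\mathrm{Re}(w^2)]^2d\theta},
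\label{edge}
\end{equation}
\emph{and $c(A)=1-2A+O(A^2)$ for small $A$.}

\medskip
The proof uses the second reflection admitted by this potential,
$u(\theta)\to u^*(\pi-\theta)$. It maps GSs into GSs and preserves the sign of
$Y$. By Theorem 1, the intensity of every GS is therefore even about the bottom
of each well. We write $x=\theta-\pi/2$ and $L=\pi/2$, so that $V=2A\sin^2x$
increases on $[0,L]$.

\emph{Step 1: nodes.} A mode with a node carries no current, so $u$ is real up to
a constant phase. The boundary condition then requires $\omega=0$ or
$\omega=1/2$. At $\omega=0$ a GS has no nodes either, since $|u|$ is also a GS
and would have a corner. For $\omega<1/2$ and a given intensity $\rho=|u|^2>0$,
the energy is minimized by the phase gradient $-J/\rho$, with
$J\int_{-\pi}^{\pi}d\theta/\rho=2\pi\omega$, cf. Ref.~\cite{DELL}. The winding
number of $\phi$ is then zero.

At $\omega=1/2$, the field $u^*$ is a GS with the same intensity as $u$, so $u$
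is real up to a phase, by Theorem 1. Being antiperiodic, it has a node. It cannot
have two, since reversing its sign between them would give a GS with corners. The
second reflection places the single node at $\theta=\pm\pi/2$, so the GS is not
symmetric. This proves (c). From now on, $\omega<1/2$.

\emph{Step 2: the criterion for symmetric modes.} The intensity of a symmetric GS
is even in $x$ and $\pi$-periodic. It is the unique minimizer of
\begin{equation}
\mathcal E[\rho]=\int_0^L\left(\frac{\rho'^2}{8\rho}+V\rho-\frac{\rho^2}{2}\right)dx
+\frac{\pi^2\omega^2}{8T},\qquad T=\int_0^L\frac{dx}{\rho},  \label{cell}
\end{equation}
at fixed $M=\int_0^L\rho\,dx=P/4$. Here $E=4\mathcal E$ and $J=\pi\omega/(2T)$.
The decreasing rearrangement does not increase $\mathcal E$, hence this $\rho$ is
nonincreasing on $[0,L]$.

Conversely, any positive critical point of $\mathcal E$ at fixed $M$ defines a
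symmetric stationary mode, with $u(-\theta)=u^*(\theta)$. Mirror-invariant
elements of $\mathcal D$ are $\chi=(fu,f^*u^*)^T/\sqrt2$, where $f=\xi+i\zeta$
with real $\xi,\zeta$, and $\zeta=0$ at $\theta=0,\pi$. Using Eq.~(\ref{u}) and
integrating by parts, we find
\begin{equation*}
\mathcal Q[\chi]=\int_0^\pi\left[\rho\left(\xi'+\frac{2J\zeta}{\rho}\right)^2
+\rho\zeta'^2-4\left(\frac{J^2}{\rho}+\rho^2\right)\zeta^2\right]d\theta .
\end{equation*}
The first term can be removed by the choice of $\xi$, and the lowest
eigenfunction of the remaining form is even in $x$. By Theorem 1(c), \emph{the
mode is the GS if and only if $\Lambda\ge1$}, where
\begin{equation}
\Lambda=\min_{\zeta(L)=0}
\frac{\int_0^L(\rho\zeta'^2-4J^2\zeta^2/\rho)\,dx}{4\int_0^L\rho^2\zeta^2dx}
=\min_{\zeta|_{s=1}=0}
\frac{\int_0^1(\zeta_s^2-\pi^2\omega^2\zeta^2)\,ds}{4\int_0^1\zeta^2\,d\kappa(s)} .
\label{Lam}
\end{equation}
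In the second expression,
\begin{equation*}
s(x)=\frac1T\int_0^x\frac{dx}{\rho},\qquad \kappa(s)=T\int_0^{x(s)}\rho^2dx .
\end{equation*}
The minimizer $\zeta$ is positive, concave in $s$, and decreasing.

\emph{Step 3: dependence of $\Lambda$ on the profile.} At a fixed shape $\rho/M$,
the quantity $\Lambda$ is proportional to $1/P$, and it has a negative derivative
with respect to $\omega^2$.

Next, vary a nonincreasing $\rho$ at the rate $\dot\rho=\rho\eta$, where
$\eta\not\equiv0$ is nonincreasing and $\int_0^L\rho\eta\,dx=0$. Then
$\int_0^x\rho\eta\,dx>0$ for $0<x<L$. Integration by parts gives
$\int_0^x\rho^2\eta\,dx>0$ and $\dot T=-\int_0^L(\eta/\rho)\,dx\ge0$. Moreover,
\begin{equation*}
\dot s(x)=-\frac1T\int_0^x\frac{\eta-\bar\eta}{\rho}\,dx\le0,\qquad
\bar\eta=\frac1T\int_0^L\frac{\eta}{\rho}\,dx ,
\end{equation*}
so $x(s)$ does not decrease. Hence $\dot\kappa(s)>0$ for $0<s<1$. Since
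$\int\zeta^2d\kappa=\int\kappa\,|(\zeta^2)_s|\,ds$, we obtain $\dot\Lambda<0$.

Apply this result along the profiles proportional to $\rho^\nu$, $0\le\nu\le1$,
at fixed $M$. For the constant profile, $\Lambda=(\pi/2)(1-4\omega^2)/P$. The
intensity of a symmetric GS is not constant when $A>0$, hence it obeys
\begin{equation}
1\le\Lambda<\frac{\pi(1-4\omega^2)}{2P}.  \label{up}
\end{equation}

\emph{Step 4: response of the profile to the parameters.} Let $\rho$ belong to a
symmetric GS. The second derivative of $\mathcal E$ in the direction $\rho\eta$,
with $\int_0^L\rho\eta\,dx=0$, is $\mathcal B[\eta]/4$, where
\begin{equation*}
\mathcal B[\eta]=\int_0^L\left[\rho\eta'^2-4\rho^2\eta^2
-\frac{4J^2}{\rho}(\eta-\bar\eta)^2\right]dx .
\end{equation*}
Put $g=-\eta'$ and $m(x)=M^{-1}\int_0^x\rho\,dx$. Then
\begin{equation*}
\eta(x)=\int_0^Lg(y)\,[\mathbf 1_{x<y}-m(y)]\,dy,\qquad
\eta(x)-\bar\eta=\int_0^Lg(y)\,[\mathbf 1_{x<y}-s(y)]\,dy ,
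\end{equation*}
and $\mathcal B=\int\rho g^2dx-4\iint K(x,y)g(x)g(y)\,dx\,dy$. For $x\le y$, the
symmetric kernel is
\begin{equation}
K=\left[(1-m_x)(1-m_y)n_1-m_x(1-m_y)n_2+m_xm_yn_3\right]+J^2T\,s(x)[1-s(y)] .
\end{equation}
Here $m_x=m(x)$, $m_y=m(y)$, and $n_{1,2,3}$ are the integrals of $\rho^2$ over
$[0,x]$, $[x,y]$ and $[y,L]$.

Since $\rho$ is nonincreasing, $m_xn_2\le(m_y-m_x)n_1$ and
$m_xn_3\le(1-m_y)n_1$. The first bracket in $K$ thus lies between
$(1-m_y)^2n_1$ and $(1-m_y^2)n_1$. It follows that
\begin{equation}
0<K<K_0\equiv n_1+J^2T\,s(x)\qquad(0<x\le y<L).  \label{K}
\end{equation}
The inequality $\Lambda\ge1$, tested with $\zeta(x)=\int_x^L|g|\,dy$, reads
$\int\rho g^2dx\ge4\iint K_0|g(x)||g(y)|\,dx\,dy$. Hence $\mathcal B$ is positive
definite. By the implicit function theorem, $\rho$ extends to a smooth local
family of critical points of $\mathcal E$.

Let $P$, $A$ and $\omega^2$ change at nonnegative rates, not all zero. The rate
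$\eta$ of change of $\ln(\rho/M)$ solves the linearized stationary equation. This
means that it is the unique minimizer, subject to $\int\rho\eta\,dx=0$, of
\begin{equation*}
\frac18\mathcal B[\eta]+\int_0^L S\rho\eta\,dx,\qquad
S=2\dot A\sin^2x-\frac{\dot P}{P}\rho+\frac{\pi^2\dot\Omega}{8T^2\rho^2},
\qquad \Omega=\omega^2 .
\end{equation*}
The function $S$ is nondecreasing. If $\langle S\rangle$ is its average with the
weight $\rho$, the linear term equals
$\int_0^Lg(y)\int_0^y\rho\,(S-\langle S\rangle)\,dx\,dy$, and the inner integral
is nonpositive. As $K>0$, replacing $g$ by $|g|$ cannot increase the functional.
Therefore $g\ge0$, i.e., $\eta$ is nonincreasing. In addition, $\eta\not\equiv0$
if $\dot A>0$, because $S$ is then not constant. By Step 3,
\begin{equation}
\dot\Lambda<0\quad\text{at every symmetric GS.}  \label{dec}
\end{equation}

\emph{Step 5: the single threshold.} Let $\Sigma$ be the set of points
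$(P,A,\omega^2)$ at which the GS is symmetric. It is closed in the region $P>0$,
$A>0$, $0\le\omega<1/2$, by compactness. Steps 2 and 4 show that $\Sigma$
contains a neighborhood of each of its points with $\Lambda>1$.

Start from any point of $\Sigma$, and move along a segment on which none of the
three parameters increases. By Eq.~(\ref{dec}), the continued symmetric mode has
$\Lambda>1$ immediately after each point of $\Sigma$, so it remains the GS. Since
$\Sigma$ is closed, the whole segment lies in $\Sigma$, with $\Lambda>1$ beyond
the starting point.

The set $\Sigma$ also contains all sufficiently small $P$. Indeed, the linear GS
is nodeless by the argument of Step 1, hence simple and symmetric. In the limit
$P\to0$, the term $-4\rho^2\eta^2$ drops out of $\mathcal B/M$. The remainder is
proportional to $\int_0^1[\eta_s^2-\pi^2\omega^2(\eta-\bar\eta)^2]ds$, which is
positive. The linear GS therefore continues to a symmetric mode with small $P>0$,
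and $\Lambda\to\infty$ along it as $P\to0$.

Thus, at fixed $A$ and $\omega$, the set $\Sigma$ is an interval $0<P\le P_c$,
which is bounded by Eq.~(\ref{up}). We have $\Lambda>1$ inside it and $\Lambda=1$
at $P_c$. Lowering $A$ or $\omega$ at $P=P_c$ makes $\Lambda>1$, so it strictly
raises the threshold. Together with Theorem 1 and the continuity of the GS, this
proves (a) and (b).

\emph{Step 6: the edge of the zone.} Let $\delta=1/2-\omega\to0$, with $P=P_c$.
Then $P\to0$ by Eq.~(\ref{bound}). The symmetric GS $\phi$ is $\pi$-periodic, by
the formula for its phase in Step 1, and it minimizes the energy among such
fields. The lowest $\pi$-periodic linear mode at $\omega=1/2$ is simple and
nodeless, and corresponds to $u=w^*$. Hence the shape of $\rho$ converges
uniformly to that of $|w|^2$.

The numerator in the second expression (\ref{Lam}) is
\begin{equation*}
\int_0^1\left(\zeta_s^2-\frac{\pi^2}{4}\zeta^2\right)ds
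+\pi^2\delta(1-\delta)\int_0^1\zeta^2ds .
\end{equation*}
Its first part vanishes on $\cos(\pi s/2)$ and has a spectral gap above this
function. First-order perturbation of the simple eigenvalue gives
\begin{equation*}
P_c=4M\Lambda=\frac{\pi^2\delta\,M}{2T\int_0^L\rho^2\cos^2(\pi s/2)\,dx}\,[1+o(1)] .
\end{equation*}
The fraction depends only on the shape of $\rho$. For $\rho=|w|^2$ we have
$J_w=\pi/(4T)$, and the phase of $w$ is $\pi s/4$, so that
$\rho\cos(\pi s/2)=\mathrm{Re}(w^2)$. This yields Eq.~(\ref{edge}).

For small $A$,
\begin{equation*}
w=e^{ix/2}\left[1+\frac A6e^{2ix}+\frac A2e^{-2ix}\right]+O(A^2).
\end{equation*}
Up to $O(A^2)$, this gives $J_w=1/2$, a unit mean value of $|w|^2$, and
$\mathrm{Re}(w^2)=(1+A)\cos x+(A/3)\cos3x$. Hence $c(A)=1-2A+O(A^2)$.
\hfill$\square$

\medskip
These results revise the picture of Ref.~\cite{LPM}. The asymmetric GSs called
there FHA and 2HA are parts of one family. At every $\omega<1/2$, this family
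branches supercritically from the symmetric GS (2HS), and it meets no other
stationary branch. Its coexistence with the linearly stable excited FHS mode
therefore does not signal a subcritical bifurcation. The two-mode boundary
$P=2\pi(1/2-\omega)$ is the limit $A\to0$ of Eq.~(\ref{edge}).

A further consequence concerns the angular momentum,
$\int_{-\pi}^{\pi}\mathrm{Im}(\phi^*\phi')\,d\theta$. It is the same for the two
mirror GSs, hence it is a continuous function of $\omega$ on the whole real axis.
The winding number changes at half-integer $\omega$ through the node in the less
populated well, with no jump of the angular momentum.

\section{Results for the self-defocusing nonlinearity ($\sigma=-1$)}

For completeness, we confirm the GS found in Ref.~\cite{LPM} for the SDF sign.
Here the usual convexity argument \cite{LSY} suffices, once the flux is taken
into account.

\medskip
\noindent\textbf{Theorem 3.} \emph{Let $V=2A\cos^2\theta$ and $P>0$. Up to a
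phase, there is exactly one GS for $0\le\omega<1/2$, and there are exactly two at
$\omega=1/2$. All of them are symmetric and nodeless. The two GSs at $\omega=1/2$
have equal intensities and opposite nonzero currents.}

\medskip
Let $u$ minimize $E$ at power $P$ in the smaller class
$u(\theta+\pi)=e^{-i\pi\omega}u(\theta)$. It solves Eq.~(\ref{u}). It has no
nodes, by the argument of Step 1 in Sec.~III\,B, because $e^{-i\pi\omega}$ is not
real for $0<\omega\le1/2$. Minimization over the phase gives the current $-J$,
with $J\ell=2\pi\omega$, where $\ell=\int_{-\pi}^{\pi}d\theta/\rho$ and
$\rho=|u|^2$.

Write any admissible field of power $P$ as $v=\sqrt\rho\,f$, and set
$d\tau=d\theta/\rho$. The amplitude obeys
$(\sqrt\rho)''/\sqrt\rho=2(V-\lambda+\rho)+J^2/\rho^2$, which yields
\begin{equation}
E[v]-E[u]=\frac12\int_0^\ell\left(|f_\tau|^2-J^2|f|^2\right)d\tau
+\frac12\int_{-\pi}^{\pi}\left(|v|^2-\rho\right)^2d\theta .
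\end{equation}
The Fourier wavenumbers of $f$ are $2\pi(n-\omega)/\ell$, with integer $n$. Their
moduli are at least $J$, so $u$ is a GS.

Equality requires $|f|\equiv1$. It also permits only the harmonic $n=0$ if
$\omega<1/2$, and only $n=0,1$ if $\omega=1/2$. A combination of two harmonics
has a constant modulus only if one of them is absent, which gives the stated
number of GSs. The mirror operation preserves the current, so it maps each GS
into itself, up to a phase. \hfill$\square$

\medskip
In contrast to the SF case, the angular momentum of the GS jumps at
$\omega=1/2$, from $P/2-2\pi J$ to $P/2+2\pi J$.

\section{Conclusion}

We have classified the GSs of the rotating ring with a DWP and the cubic
nonlinearity throughout the rotational Brillouin zone. In the SF case, identity
(\ref{main}) proves uniqueness, up to the phase and the mirror operation, for
every power and every mirror-symmetric double well. For the potential
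$2A\cos^2\theta$, a single supercritical boundary separates the symmetric and
asymmetric GSs. It is lowered by faster rotation and by deeper wells, and reaches
zero power at $\omega=1/2$ according to Eq.~(\ref{edge}). In the SDF case, the GS
keeps its symmetry.

The analysis does not determine the stability regions of the excited modes of
Ref.~\cite{LPM}, or the character of the antisymmetry-breaking transition in the
SDF system. Another open case is the lattice $\cos(n\theta)$ with $n\ge3$, for
which the argument giving the sign of the weight $W$ does not apply.

\end{document}
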